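# The 1/d expansion for lattice trees and lattice animals without the lace expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mejía Miranda and Slade computed three terms of the 1/d expansions of the critical point and the critical one-point function of lattice trees and lattice animals. Their proof rests on the lace expansion and the infrared bound. We give a short self-contained proof that uses neither, treats both models at once, and improves the error terms. A gain in Young's convolution inequality for symmetric functions in high dimension controls the model up to its critical point. Both expansions then follow from one approximate equation for the one-point function, together with its derivative.

## 1. Introduction

A *lattice animal* is a finite connected subgraph of the nearest-neighbour lattice $\mathbb Z^d$. A *lattice tree* is an animal without cycles. The word *cluster* means either "tree" throughout or "animal" throughout. We put $\mathbf 1_{\rm a}=0$ for trees and $\mathbf 1_{\rm a}=1$ for animals.

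A cluster $A$ has $|A|$ bonds, $v(A)\le |A|+1$ vertices, and *weight* $z^{|A|}$. The one-point function is
$$g(z)=\sum_{A\ni0}z^{|A|}.$$
Every $n$-bond cluster containing $0$ is traced by a $2n$-step walk from $0$, so the radius of convergence $z_c$ of $g$ lies in $(0,1]$. The number $1/z_c$ is the growth constant [Kla, Kle]. Put $g_c=g(z_c)$ and
$$q=2d,\qquad \varepsilon=1/q .$$

**Theorem.** *For lattice trees and lattice animals, as $d\to\infty$,*
$$z_c=e^{-1}\Big[\varepsilon+\frac32\varepsilon^2+\Big(\frac{115}{24}-\frac{\mathbf 1_{\rm a}}{2e}\Big)\varepsilon^3\Big]+O(\varepsilon^4),\tag{1}$$
$$g_c=e\Big[1+\frac32\varepsilon+\Big(\frac{263}{24}-\frac{\mathbf 1_{\rm a}}{e}\Big)\varepsilon^2\Big]+O(\varepsilon^3).\tag{2}$$

### Previous results

The expansions of $z_c$ were predicted without error bounds in [Har, PG, GP]. Mejía Miranda and Slade proved the leading terms in [MS1]. In [MS2] they proved (1) and (2) with errors $o(\varepsilon^3)$ and $o(\varepsilon^2)$.

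The proof in [MS2] takes as input the convergence of the lace expansions for trees and animals and the infrared bound [HS, Ha]. It adds an expansion of $g$, evaluates the lace expansion coefficients of orders 0, 1 and 2 case by case, and obtains the three terms in three successive rounds.

I know of no other proof of the three-term expansions. Kawamoto and Sakai [KS] treat spread-out models by a method that needs less information about the lace expansion. They note that for the nearest-neighbour model it reaches only the second term of (1). Duminil-Copin, Markar, Panis and Slade [DMPS] prove mean-field bounds without the lace expansion for several models. These include spread-out lattice trees, but not nearest-neighbour trees or animals.

### What is new

The proof below assumes no result about trees or animals and uses no Fourier analysis. It gives the sharper errors stated in (1) and (2). It has two new steps.

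1. **A direct bound up to the critical point (Section 3).** In high dimension, two independent symmetric random vectors are nearly orthogonal. The three sides of a triangle cannot be pairwise nearly orthogonal. This gives a small constant in Young's inequality, which lets us integrate two standard differential inequalities all the way to $z_c$. The result replaces all the input from [HS, Ha].

2. **One equation for both expansions (Sections 4 and 5).** We prove that $\log g=\Phi(qzg)+O(\varepsilon^3)$ for all $z<z_c$, with $\Phi$ explicit. The underlying inequalities hold coefficient by coefficient, so this equation can be differentiated. Its derivative locates the critical point. The only configurations to be counted are bonds and parts of unit squares.

Several ingredients are borrowed. The inequalities in Section 2 are standard in kind [AN, BFG, TH, HS], and we prove them here. The continuity argument in Section 3 is the usual one; see [Sl]. Differential inequalities replace the lace expansion in [DMPS], there in combination with random walk estimates. They are applied to operator norms of the two-point function in [Hu]. Lemma 4 is motivated by the fact that the sharp Young constant on $\mathbb R^d$ decays with $d$ [Be, BL]. The decomposition at the origin in Proposition 8 is the one used in [MS2].

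### Notation

Throughout, $0<z<z_c$ unless stated otherwise, and $C$ denotes an absolute constant that may change from line to line. Define
$$G(x)=\sum_{A\ni0,x}z^{|A|},\qquad \chi=\sum_xG(x)=\sum_{A\ni0}v(A)z^{|A|},\qquad p=zg,\qquad P=qzg.$$
Thus $G(0)=g\ge1$, and $\chi$ also has radius of convergence $z_c$. Let $D(x)=\varepsilon$ if $x$ is a neighbour of $0$, and $D(x)=0$ otherwise.

We write $\dot f=z\,df/dz$. For power series in $z$, we write $f\preceq h$ if the inequality holds for every coefficient. For example, $1\preceq g\preceq\chi$ and $G\preceq G*G$, where $*$ is convolution on $\mathbb Z^d$.

A *trail* is a walk that repeats no bond, and a *path* is a walk that repeats no vertex. Both may have length zero. Two clusters *meet* if they share a vertex, and are *disjoint* otherwise. We use Young's inequality on $\mathbb Z^d$ in the form
$$\|f_1*\dots*f_k\|_\alpha\le\prod_i\|f_i\|_{\alpha_i}\qquad\text{if }\ \sum_i\Big(1-\frac1{\alpha_i}\Big)\le1-\frac1\alpha ,\tag{3}$$
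with all exponents in $[1,\infty]$.

## 2. Splitting and gluing

**Lemma 1 (splitting).** *Fix pairs of vertices $(x_i,y_i)$, $1\le i\le k$, with $k\ge1$, and a set $B$ of bonds whose endpoints are all among these vertices. Suppose a cluster $A$ contains $B$ and a trail from $x_i$ to $y_i$ for each $i$, with no bond used twice. Then $A$ is a bond-disjoint union of $B$ and clusters $A_i\ni x_i,y_i$. Hence the total weight of such $A$ is $\preceq z^{|B|}\prod_iG(y_i-x_i)$.*

*Proof.* Start with $A_i$ equal to the $i$th trail. While some bond of $A$ is unused, connectedness gives an unused bond with an endpoint in some $A_i$. Add it to that $A_i$. The resulting tuple $(A_i)$ determines $A$. ∎

We record four consequences.

First take $B$ to be the set of all bonds of $A$ at $0$, with trails of length zero at $0$ and at the other endpoints. The piece at $0$ must then be a single vertex. Summing over $B$ gives
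$$g\le(1+p)^q\le e^P.\tag{4}$$

Next take $B$ to be the first $m$ bonds of a trail. Use the rest of that trail, together with a trail of length zero at the start of each of these bonds. This gives
$$\text{weight of clusters containing a trail from $0$ to $x$ of length}\ge m\ \preceq\ P^m(D^{*m}*G)(x).\tag{5}$$

If $A\ni0,x,w$, then $A$ contains bond-disjoint paths from some vertex $u$ to $0$, $x$ and $w$. Summing over $u$ and $w$ gives
$$\sum_{A\ni0,x}v(A)z^{|A|}\preceq\chi\,(G*G)(x).\tag{6}$$

Finally,
$$\dot G\preceq(1+P\chi)\,G*G.\tag{7}$$
Indeed, $\dot G(x)$ counts clusters $A\ni0,x$ with a marked bond $b$. Fix a path $\gamma$ from $0$ to $x$ in each $A$. If $b\in\gamma$, split $\gamma$ at the first endpoint of $b$. This case contributes at most $(G*G)(x)$. Otherwise take a shortest path in $A$ from $\gamma$ to $b$, say from $u$ to $w$, where $b=\{w,w'\}$. Lemma 1 with $B=\{b\}$ gives $zG(u)G(x-u)G(w-u)g$. Its sum over $u,w,w'$ is $P\chi\,(G*G)(x)$.

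**Lemma 2.** *$\chi\to\infty$ as $z\uparrow z_c$.*

*Proof.* Summing (7) over $x$ gives $\dot\chi\preceq(1+qz)\chi^4$. So the partial sums $\chi_N$ of the series $\chi$ satisfy $\dot\chi_N\le(1+qz)\chi_N^4$ for every $z>0$. The functions $\chi_N^{-3}$ are therefore Lipschitz on $[z_c/2,2z_c]$, uniformly in $N$. Their limit is continuous, equals $\chi^{-3}$ below $z_c$, and vanishes above $z_c$. ∎

Put
$$\delta=\sup_{x\ne0}G^{*4}(x),\qquad X=qz\chi .$$

**Lemma 3 (gluing).** *We have $(1-\delta)P\le1$ and $\dot X\ge(1-\varepsilon)(1-3\delta)X^3$.*

*Proof.* Choose a cluster containing a root $x$, with probability either $z^{|A|}/g$ or $v(A)z^{|A|}/\chi$. The second law is that of a cluster with a marked vertex. Under either law the cluster contains $y$ with probability at most $(G*G)(y-x)$, by $G\le G*G$ and (6). So two independent such clusters with different roots meet with probability at most $\delta$.

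Take a neighbour $s$ of $0$, disjoint clusters $A_0\ni0$ and $A_1\ni s$, and a marked vertex $x\in A_1$. Adding the bond $\{0,s\}$ gives a cluster $A\ni0,x$. The pair $(A,x)$ determines these choices, because $\{0,s\}$ is the first bond of every path in $A$ from $0$ to $x$. Hence $\chi\ge qzg\chi(1-\delta)$, which is the first claim.

Now take a vertex $w$, distinct neighbours $w_1,w_2$ of $w$, vertices $x,y$, and pairwise disjoint clusters
$$A_0\ni w,0,\qquad A_1\ni w_1,x,\qquad A_2\ni w_2,y.$$
Adding $\{w,w_1\}$ and $\{w,w_2\}$ gives a cluster $A\ni0,x,y$. Again $(A,x,y)$ determines the choices. For any three paths in $A$ joining $0,x,y$ in pairs, $w$ is their only common vertex, and $w_1,w_2$ are its neighbours on the path from $x$ to $y$.

After translating $w$ to the origin, we are summing over three disjoint rooted clusters with one marked vertex each. Therefore
$$\sum_{A\ni0}v(A)^2z^{|A|}\ge q(q-1)z^2\chi^3(1-3\delta).$$
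Since $v(A)\le|A|+1$, the left side is at most $\chi+\dot\chi=\dot X/(qz)$. ∎

## 3. A bound up to the critical point

Fix $r=12/11$.

**Lemma 4.** *Let $d\ge4$. Let $f:\mathbb Z^d\to[0,\infty)$ be summable and invariant under permutations and sign changes of the coordinates, with $f(0)=0$. Then*
$$\sum_xf(x)^{r-1}(f*f)(x)\le\eta\,\|f\|_1\|f\|_r^r,\qquad\text{where }\ \eta=3(4/d)^{1/23}.$$

*Proof.* Put $F=f^{(r+1)/2}=f^{23/22}$. By Cauchy–Schwarz, $\|F\|_1^2\le\|f\|_1\|f\|_r^r$.

Call nonzero vectors $a,b$ *aligned* if $|a\cdot b|\ge\frac12|a||b|$, where $|\cdot|$ is the Euclidean norm. By symmetry, $\sum_{b\ne0}F(b)b_ib_j/|b|^2$ equals $\|F\|_1/d$ if $i=j$, and $0$ otherwise. So for every $a\ne0$,
$$\sum_{b\ne0}F(b)\frac{(a\cdot b)^2}{|a|^2|b|^2}=\frac{\|F\|_1}{d}.$$
Markov's inequality now gives
$$\sum_{a,b\text{ aligned}}F(a)F(b)\le\frac4d\|F\|_1^2 .$$

The sum in the lemma is the sum, over nonzero $a,b,c$ with $a+b=c$, of
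$$f(a)f(b)f(c)^{1/11}=\big[F(a)F(b)\big]^{21/23}\big[F(a)F(c)\big]^{1/23}\big[F(b)F(c)\big]^{1/23}.$$
Every triangle, even a degenerate one, has an angle of at most $\pi/3$. So at least one of the pairs $(a,b)$, $(a,c)$, $(b,c)$ is aligned.

In each of these three cases, apply Hölder's inequality to the three brackets. Any two of $a,b,c$ determine the third, so each bracket sums to at most $\|F\|_1^2$. The aligned bracket sums to at most $(4/d)\|F\|_1^2$. Each case therefore contributes at most $(4/d)^{1/23}\|F\|_1^2$. ∎

**Proposition 5.** *For all sufficiently large $d$ and all $z<z_c$,*
$$P\le6/5,\qquad g\le4,\qquad \|G\|_{6/5}\le C.$$

*Proof.* Let $H(x)=G(x)\mathbf 1_{x\ne0}$, $M=\|H\|_r$ and $\theta=\|D\|_r=\varepsilon^{1/12}$. By (3),
$$\|H\|_{6/5}\le M,\qquad \|H*H\|_{6/5}\le M^2 .$$
Off the origin, $G^{*4}=\sum_{k=1}^4\binom4kg^{4-k}H^{*k}$. So (3) also gives
$$\delta\le(g+\|H\|_{6/5})^4-g^4.\tag{8}$$

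*Starting point.* By (5), $H\le P\,D*G$, and so $\chi\le g+P\chi$. As long as $P\le1/2$, this and (4) give $\chi\le2g\le4$. By Lemma 2, $P$ must therefore reach $1/2$ at some $z_0<z_c$. There $M\le P\theta\chi\le2\theta$, and (8) gives $\delta(z_0)\le C\theta$.

*Integration.* Suppose that $\delta\le1/6$ on $[z_0,z_1]$, where $z_1<z_c$. On this interval, Lemma 3 and (4) give
$$P\le6/5,\qquad g\le4,\qquad \dot X\ge X^3/4 .$$
Also $X\ge P\ge1/2$ and $P\chi=gX$, so $\chi\le8X$ and $1+P\chi\le6X$.

Use $X$ as the variable in place of $z$. Since $G*G=2gH+H*H$ off the origin, (7) gives
$$\frac{dH}{dX}\le\frac{C}{X^2}\,(H+H*H).\tag{9}$$
Apply Lemma 4 to $H$, using $\|H\|_1\le8X$:
$$\frac{d\log M}{dX}=M^{-r}\sum_xH(x)^{r-1}\frac{dH(x)}{dX}\le\frac C{X^2}+\frac{C\eta}X .$$
Termwise differentiation is valid because $\sum_x\dot G(x)$ converges locally uniformly below $z_c$.

For large $d$ we have $C\eta\le1/4$, and integration gives $M\le C\theta X^{1/4}$. Insert this into (9) and use Minkowski's inequality:
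$$\|H\|_{6/5}\le2\theta+C\int_{1/2}^\infty\frac{\theta t^{1/4}+\theta^2t^{1/2}}{t^2}\,dt\le C\theta .$$
By (8), $\delta\le C\theta$ on $[z_0,z_1]$, with $C$ independent of $z_1$.

*Continuity.* The function $\delta$ is continuous below $z_c$, since the increments of $G^{*4}(x)$ in $z$ are bounded by those of $\chi^4$. For large $d$ we have $C\theta<1/6$. So $\delta(z_0)<1/6$, and there can be no first $z_1\in(z_0,z_c)$ with $\delta(z_1)=1/6$. The bounds above thus hold on $[z_0,z_c)$. The stated bounds hold for $z<z_0$ by monotonicity. ∎

From now on, $d$ is large enough for Proposition 5.

## 4. An equation for the one-point function

### Error terms that can be differentiated

For a function $f$ of $z$ and a number $a=a(d)$, write
$$f=\mathcal O(a)\qquad\text{if}\qquad |f|\le Ca\ \text{ and }\ |\dot f|\le Ca\chi\quad\text{for all }0<z<z_c .$$
Such terms add and multiply in the usual way. If $f=\mathcal O(1)$ takes values in a fixed compact interval on which a fixed function $\phi$ is smooth, then $\phi(f)=\mathcal O(1)$. In particular, Taylor expansions of $\exp$ and $\log$ hold with $\mathcal O$ remainders.

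By (3), (7) and Proposition 5, $\dot g\le C\chi$. Thus $g$, $1/g$ and $P$ are $\mathcal O(1)$, while $z$ and $p$ are $\mathcal O(\varepsilon)$.

The notation respects domination. Suppose the coefficients of a power series $f$ are bounded in absolute value by those of a series $h=\mathcal O(a)$. Then $|f|\le h$ and $|\dot f|\le\dot h$, so $f=\mathcal O(a)$.

Now consider a probability measure $z^{n(\omega)}/Z$ on a countable set, with $n(\omega)\in\{0,1,\dots\}$ and $1\le Z=\mathcal O(1)$. If $Y$ and $Y'$ are functions of $\omega$ alone, then
$$|Y|\le Y'\ \text{ and }\ \mathbb EY'=\mathcal O(a)\qquad\text{imply}\qquad\mathbb EY=\mathcal O(a).$$
To see this, apply domination to $Z\,\mathbb EY$ and $Z\,\mathbb EY'$. So inclusions of events and union bounds can be used with $\mathcal O$.

The same holds for the following form of Bonferroni's inequality. If $E\subset N\cup\bigcup_iF_i$, then
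$$\Big|\mathbf 1_E-\sum_i\mathbf 1_{F_i}\Big|\le\mathbf 1_N+\sum_i\mathbf 1_{F_i\setminus E}+\sum_{i<j}\mathbf 1_{F_i\cap F_j}.\tag{10}$$
Hence $\mathbb P(E)=\sum_i\mathbb P(F_i)+\mathcal O(a)$ whenever the right side of (10) has expectation $\mathcal O(a)$.

### Short and long connections

The steps of an $\ell$-step walk from $0$ to $x$ consist, in some order, of $\|x\|_1$ prescribed steps and $(\ell-\|x\|_1)/2$ pairs of opposite steps. Therefore
$$\#\{\ell\text{-step walks from }0\text{ to }x\}\le\ell!\,q^{(\ell-\|x\|_1)/2}.\tag{11}$$
In particular $\|D^{*6}\|_2^2=D^{*12}(0)\le C\varepsilon^6$. By (3) and Proposition 5,
$$\|D^{*6}*G^{*3}\|_\infty\le\|D^{*6}\|_2\|G\|_{6/5}^3\le C\varepsilon^3.$$
Using $G\le G*G$ for the value and (7) for the derivative, we obtain, uniformly in $x$,
$$(D^{*6}*G*G)(x)=\mathcal O(\varepsilon^3).\tag{12}$$

Under $\mathbb P$, let the clusters $A_x\ni x$ be independent, each with law $z^{|A|}/g$. Every event below involves a bounded number of them.

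For $x\neq y$, a *link* from $x$ to $y$ is a path from $x$ to $y$, cut into two pieces at one of its vertices (possibly an endpoint). The link *occurs* if the first piece lies in $A_x$ and the second in $A_y$. The clusters $A_x$ and $A_y$ meet if and only if some link occurs: follow a path in $A_x$ until it first hits $A_y$, then continue in $A_y$.

**Lemma 6.** *Let $S\ni x$ be a connected subgraph with at most eight bonds, and let $y\ne x$.*

*(a) $\mathbb P(S\subset A_x)=\mathcal O(\varepsilon^{|S|})$.*

*(b) Let $k\le3$ and $m+\|x-y\|_1\ge2k$. The probability that some link from $x$ to $y$ of length at least $m$ occurs is $\mathcal O(\varepsilon^k)$. In particular, $\mathbb P(A_x\text{ meets }A_y)=\mathcal O(\varepsilon)$.*

*(c) If $y\notin S$, then $\mathbb P(S\subset A_x,\ y\in A_x)=\mathcal O(\varepsilon^{|S|+1})$.*

*(d) If $S$ is a cluster, then $\mathbb P(S\subset A_x)=z^{|S|}g^{v(S)-1}+\mathcal O(\varepsilon^{|S|+1})$. For a path, the main term is $p^{|S|}$.*

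*Proof.* (a) By Lemma 1, a cluster containing $S$ splits into $S$ and one cluster at each vertex of $S$. So the weight of such clusters is $\preceq z^{|S|}g^{v(S)}$.

(b) In a link of length at least six, the pieces have lengths at least $i$ and $6-i$ for some $0\le i\le6$. By (5), the pairs $(A_x,A_y)$ with such a link have weight $\preceq7P^6(D^{*6}*G*G)(y-x)$. This is $\mathcal O(\varepsilon^3)$ by (12).

For $m\le\ell\le5$, each link of length $\ell$ has probability $\mathcal O(\varepsilon^\ell)$ by (a). By (11), these links contribute $\mathcal O(\varepsilon^{(\ell+\|x-y\|_1)/2})$, which is $\mathcal O(\varepsilon^k)$.

(c) In the splitting used for (a), one of the attached clusters must contain $y$. So the weight is $\preceq z^{|S|}g^{v(S)}\sum_{u\in S}\mathbb P(y\in A_u)$. The last sum is $\mathcal O(\varepsilon)$ by (b).

(d) Distinct pairwise disjoint families $(A_u)_{u\in S}$, attached to $S$, give distinct clusters containing $S$. So the upper bound in (a) exceeds the true weight, coefficientwise, by at most
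$$z^{|S|}g^{v(S)}\,\mathbb P(\text{two of the }A_u,\ u\in S,\text{ meet}).$$
This is $\mathcal O(\varepsilon^{|S|+1})$ by (b). ∎

For distinct neighbours $s,t$ of $0$, let $E_{st}$ be the event that $A_s$ meets $A_t$ and neither contains $0$. Let $g_\circ$ be the weight of the clusters in which $0$ lies on a cycle.

**Lemma 7.** *For distinct neighbours $s,t,u$ of $0$,*
$$\mathbb P(s\in A_0)=p-2p^2+qp^3+\mathcal O(\varepsilon^3),\tag{13}$$
$$\mathbb P(E_{st})=3p^2\,\mathbf 1_{t\ne-s}+\mathcal O(\varepsilon^3),\tag{14}$$
$$\mathbb P(E_{st}\cap E_{su})=\mathcal O(\varepsilon^3),\tag{15}$$
$$g_\circ=\tfrac12\mathbf 1_{\rm a}\,q^2p^4+\mathcal O(\varepsilon^3).\tag{16}$$

*Proof.* The letters (a)–(d) refer to Lemma 6.

*Proof of (13).* There are two links of length one from $0$ to $s$. Each has probability $p+\mathcal O(\varepsilon^2)$ by (d), and both occur with probability $\mathcal O(\varepsilon^2)$. All other links have length at least three and contribute $\mathcal O(\varepsilon^2)$ by (b). So (10) gives
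$$\mathbb P(A_0\text{ meets }A_s)=2p+\mathcal O(\varepsilon^2).$$

The event $s\in A_0$ is the disjoint union of two events. The first is that $\{0,s\}$ is a bond of $A_0$ whose removal disconnects $A_0$. Its probability is exactly
$$p\,\mathbb P(A_0,A_s\text{ disjoint})=p-2p^2+\mathcal O(\varepsilon^3).$$

The second is that $A_0$ contains a path of length at least three from $0$ to $s$. Paths of length at least five contribute $\mathcal O(\varepsilon^3)$ by (b). There are $q-2$ paths of length three, each with probability $p^3+\mathcal O(\varepsilon^4)$. Any two of them have six bonds in all, so pairs contribute $\mathcal O(q^2\varepsilon^6)$ by (a). By (10), the second event has probability $qp^3+\mathcal O(\varepsilon^3)$.

*Proof of (14).* On $E_{st}$, a link from $s$ to $t$ that avoids $0$ occurs. Links of length at least four contribute $\mathcal O(\varepsilon^3)$ by (b). If $t=-s$, no shorter link avoids $0$.

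Otherwise there are three shorter links avoiding $0$, namely the three cuts of the path $(s,s+t,t)$. Each has probability $p^2+\mathcal O(\varepsilon^3)$ by (d). Any two of them prescribe at least three bonds, counting those in $A_s$ and in $A_t$ separately. So they occur together with probability $\mathcal O(\varepsilon^3)$. By (a) and (c), the probability that one of them occurs and $0\in A_s\cup A_t$ is also $\mathcal O(\varepsilon^3)$. Now apply (10).

*Proof of (15).* Discard links of length at least four, as above. Then links along both $(s,s+t,t)$ and $(s,s+u,u)$ must occur. These prescribe four distinct bonds, which has probability $\mathcal O(\varepsilon^4)$ by (a).

*Proof of (16).* For trees, $g_\circ=0$. For animals, cycles through $0$ of length at least six contribute $\preceq P^6(D^{*6}*G)(0)=\mathcal O(\varepsilon^3)$, by (5) and (12).

There are $q(q-2)/2$ unit squares through $0$. The animals containing a given one have weight $p^4+\mathcal O(\varepsilon^5)$ by (d). Two distinct squares have at least seven bonds in all, so pairs contribute $\mathcal O(q^4\varepsilon^7)=\mathcal O(\varepsilon^3)$. Apply (10). ∎

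### The equation

**Proposition 8.** *We have $\log g=\Phi(P)+\mathcal O(\varepsilon^3)$, where*
$$\Phi(P)=P-\frac32\varepsilon P^2+\varepsilon^2\Big(\frac{10}3P^3-\frac52P^4+\frac12\mathbf 1_{\rm a}P^4e^{-P}\Big).$$

*Proof.* Suppose $0\in A$ lies on no cycle of $A$. Deleting $0$ leaves a pairwise disjoint family $(B_s)$, indexed by the neighbours $s$ of $0$. If $\{0,s\}\notin A$, then $B_s$ is empty and we give it weight $1$. Otherwise $B_s$ is a cluster containing $s$ but not $0$, and we give it weight $z^{1+|B_s|}$. This is a weight-preserving bijection onto the pairwise disjoint families of this kind.

The total weight of the choices for a single $B_s$ is $1+\rho$. By (13),
$$\rho=z\big(g-G(s)\big)=p\big(1-\mathbb P(s\in A_0)\big)=p-p^2+2p^3-qp^4+\mathcal O(\varepsilon^4).$$
Expanding the logarithm and putting $p=\varepsilon P$ gives
$$q\log(1+\rho)=P-\frac32\varepsilon P^2+\varepsilon^2\Big(\frac{10}3P^3-P^4\Big)+\mathcal O(\varepsilon^3).\tag{17}$$

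Under $\mathbb Q$, choose the $B_s$ independently, with probabilities proportional to their weights. The normalising constant is $(1+\rho)^q$. It is at least $1$, and is $\mathcal O(1)$ by (17). Let $F_{st}$ be the event that $B_s$ meets $B_t$. Then
$$g=(1+\rho)^q\Big[1-\mathbb Q\Big(\bigcup_{\{s,t\}}F_{st}\Big)\Big]+g_\circ.\tag{18}$$
By (14) and (15),
$$\mathbb Q(F_{st})=\Big(\frac p{1+\rho}\Big)^2\mathbb P(E_{st})=3p^4\,\mathbf 1_{t\ne-s}+\mathcal O(\varepsilon^5),$$
$$\mathbb Q(F_{st}\cap F_{su})=\Big(\frac p{1+\rho}\Big)^3\mathbb P(E_{st}\cap E_{su})=\mathcal O(\varepsilon^6).$$
Two of these events with no common index are independent, so they occur together with probability $\mathcal O(\varepsilon^8)$. There are $q(q-2)/2$ unordered pairs $\{s,t\}$ with $t\ne\pm s$. Hence (10) gives
$$\mathbb Q\Big(\bigcup F_{st}\Big)=\frac32q(q-2)p^4+\mathcal O(q^2\varepsilon^5+q^3\varepsilon^6+q^4\varepsilon^8)=\frac32\varepsilon^2P^4+\mathcal O(\varepsilon^3).$$

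Insert this and (16) into (18). Since $(1+\rho)^{-q}=e^{-P}+\mathcal O(\varepsilon)$ by (17),
$$g=(1+\rho)^q\Big[1-\frac32\varepsilon^2P^4+\frac12\mathbf 1_{\rm a}\varepsilon^2P^4e^{-P}+\mathcal O(\varepsilon^3)\Big].$$
Take logarithms and use (17). ∎

## 5. Proof of the theorem

By monotone convergence and Proposition 5, as $z\uparrow z_c$ we have $g\to g_c\le4$ and $P\to P_c:=qz_cg_c\le6/5$.

Put $L=\dot P/P=1+\dot g/g$. Since $g+\dot g\ge\chi$, we have $L\ge\chi/4$, and so $L\to\infty$ by Lemma 2. Differentiating the equation in Proposition 8 gives
$$|L-1-P\Phi'(P)L|\le C\varepsilon^3\chi\le C\varepsilon^3L .$$
Divide by $L$ and let $z\uparrow z_c$. Together with the limit of Proposition 8 itself, this yields
$$P_c\Phi'(P_c)=1+O(\varepsilon^3),\qquad\log g_c=\Phi(P_c)+O(\varepsilon^3).\tag{19}$$

The first equation reads
$$P_c=1+3\varepsilon P_c^2-\varepsilon^2\Big(10P_c^3-10P_c^4+\frac12\mathbf 1_{\rm a}(4P_c^4-P_c^5)e^{-P_c}\Big)+O(\varepsilon^3).$$
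Since $P_c$ is bounded, this gives $P_c=1+O(\varepsilon)$, then $P_c=1+3\varepsilon+O(\varepsilon^2)$, and finally
$$P_c=1+3\varepsilon+\Big(18-\frac{3\,\mathbf 1_{\rm a}}{2e}\Big)\varepsilon^2+O(\varepsilon^3).$$

The second equation in (19) now gives
$$\log g_c=1+\frac32\varepsilon+\Big(\frac{59}6-\frac{\mathbf 1_{\rm a}}e\Big)\varepsilon^2+O(\varepsilon^3).$$
Consequently
$$\log(qz_c)=\log P_c-\log g_c=-1+\frac32\varepsilon+\Big(\frac{11}3-\frac{\mathbf 1_{\rm a}}{2e}\Big)\varepsilon^2+O(\varepsilon^3).$$
Exponentiate these two formulas. Since $\frac{59}6+\frac98=\frac{263}{24}$ and $\frac{11}3+\frac98=\frac{115}{24}$, we obtain (2) and (1). ∎
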